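\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Cohomology support loci of log pluricanonical bundles]
{A short proof of the structure theorem for cohomology support loci
of log pluricanonical bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\red}{red}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
Shibata proved that every component of a $0$-th cohomology support locus
of a log pluricanonical bundle on a log canonical pair is a torsion translate
of an abelian subvariety.
We deduce this directly from Simpson's theorem for the canonical bundle of a
smooth projective variety, without mixed Hodge theory or vanishing theorems.
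The boundary is handled by the fact that a holomorphic family of self-adjoint
endomorphisms has constant rank, and the pluricanonical bundle by one trace map.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

We work over $\mathbb C$.
For a morphism $f:X\to A$ from a projective variety to an abelian variety
and a Cartier divisor $D$ on $X$, put
$$S^i_j(D,f)=\{\xi\in\Pic^0(A)\mid
h^i(X,\mathcal O_X(D)\otimes f^*\xi)\geq j\}.$$
By a \textit{torsion translate} we mean a translate of an abelian subvariety
by a torsion point.
Our starting point is the following classical result.

\begin{thm}[Simpson {\cite{Sim}}]\label{thm_Sim}
For a smooth projective variety $Z$ and integers $i\geq0$, $j\geq1$, the set
$\{\xi\in\Pic^0(Z)\mid h^i(Z,\omega_Z\otimes\xi)\geq j\}$
is a finite union of torsion translates.
\end{thm}

Chen and Hacon extended the case $i=0$ to pluricanonical bundles
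\cite[Theorem 3.2]{ChHa}, and Shibata extended it to all log canonical pairs
\cite[Theorem 1.3]{Shi}.
We give a simpler proof of Shibata's theorem:

\begin{thm}[= Theorem {\ref{thm_main}}]\label{thm_intro}
Let $(X,\Delta)$ be a projective log canonical pair, where $\Delta$ is a
boundary $\mathbb Q$-divisor, and let $f:X\to A$ be a morphism to an abelian
variety.
If $D$ is a Cartier divisor with $D\sim_{\mathbb Q}m(K_X+\Delta)$ for an integer
$m\geq1$, then $S^0_j(D,f)$ is a finite union of torsion translates for every
$j\geq1$.
\end{thm}

The main obstacle between Theorem \ref{thm_Sim} and Theorem \ref{thm_intro}
is the part of $\Delta$ with coefficient one, which cannot be removed by
a covering.
Earlier arguments bring in further Hodge theory at this point.
Kawamata \cite{Kaw} uses Deligne's mixed Hodge theory to compare the Betti,
de Rham and Dolbeault cohomology of an open variety, and
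Campana, Koziarz and P\u aun \cite{CKP} rely on his result.
Shibata uses Budur's structure theorem for unitary local systems on open
varieties \cite{Bud}, Timmerscheidt's degeneration theorem \cite{Tim}
and the Fujino--Kov\'acs vanishing theorem.
Hu and Liu \cite[Proposition 2.2]{HuLi} have recently treated the more general
K\"ahler case.
They pass to the strata of the boundary by Saito's weight spectral sequence,
apply the generic vanishing and structure theorems of \cite{PPS},
and argue by induction on the dimension of the torus.

We use none of these results.
Apart from Theorem \ref{thm_Sim}, which involves neither a boundary nor a
multiple of the canonical divisor, we need only resolution of singularities and
textbook facts, the main ones being recalled in Section \ref{sec2}.
We do not reprove Theorem \ref{thm_Sim}, which remains the source of the
torsion points.

The proof is given in Section \ref{sec3} and has two ingredients.
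The first is Proposition \ref{prop_snc}, on a reduced simple normal crossing
boundary.
In this case the cohomology is computed by restricting holomorphic forms from
one stratum to the next.
We observe that both the restriction map $\delta$ and its Hermitian adjoint
$\delta^*$ depend holomorphically on the twisting line bundle.
The characteristic polynomial of $\delta^*\delta$ is then real and holomorphic,
so the rank of $\delta$ cannot jump.
The second is Lemma \ref{lem_trace}, which writes log pluricanonical sections as
traces of logarithmic forms on a cover.
It deals with the multiple $m$ and the fractional coefficients at the same time,
and requires no information on the singularities or the eigensheaves of
the cover.
The two ingredients also give \cite[Theorem 1.2]{Shi}, on higher cohomology
in the log smooth case (see Theorem \ref{thm_higher}).

Several ideas are borrowed.
Dividing the twist by $m$, and adding to the boundary $\frac{m-1}{m}$ times
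a general member of the linear system, come from \cite{ChHa}, \cite{CKP} and
\cite{Shi}; the final countability argument is as in \cite{Shi}.
The cover is the usual one obtained by extracting a root \cite{EsVi},
and Lemma \ref{lem_trace} is a variant of the comparison of direct images in
\cite[Section 2]{CKP}.
The strata are used in \cite{Kaw} and \cite{HuLi}, and Step 1 of
Proposition \ref{prop_snc} is a twisted form of a classical computation
(cf.\ \cite[Section 1]{Fri}).
It is also well known that a holomorphic self-adjoint endomorphism has constant
eigenvalues.
Its application in Step 2 of Proposition \ref{prop_snc} is, as far as we know,
new.

\section{Preliminaries}\label{sec2}

We fix an abelian variety $A$ and write the group $\hat A=\Pic^0(A)$ additively.
On a variety mapping to $A$, the pull-back of $\alpha\in\hat A$ is again denoted
by $\alpha$, and its dual by $\alpha^{-1}$.
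In a sum of divisors, $\alpha$ stands for a Cartier divisor representing it.
A \textit{boundary} is a $\mathbb Q$-divisor with coefficients in $[0,1]$.

\begin{say}[Torsion translates]\label{say_tors}
For $\eta\in\hat A$, let $P_\eta$ be the identity component of the Zariski
closure of $\mathbb Z\eta$, and put
$$T_\eta=\eta+P_\eta.$$
Thus $P_\eta$ contains a positive multiple of $\eta$, and it lies in every closed
subgroup that contains a positive multiple of $\eta$.
Since $P_\eta$ is divisible, $k\eta=ka$ for some $k\geq1$ and $a\in P_\eta$.
Then $t=\eta-a$ is a torsion point, so
$$T_\eta+(m-1)\eta=mt+P_\eta$$
is a torsion translate containing $m\eta$ for every $m\geq1$.

If a Zariski closed set $S\subset\hat A$ is a union of torsion translates,
then it is a finite union of them.
Indeed, the torsion translates form a countable set, and an irreducible
component of $S$ is not a countable union of proper closed subsets.
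\end{say}

\begin{say}[Base change]\label{say_bc}
Let $Z$ be a projective variety mapping to $A$ and $\mathcal E$ a vector bundle
on $Z$.
The function $\alpha\mapsto h^q(Z,\mathcal E\otimes\alpha)$ is upper
semicontinuous; in particular, the loci $S^i_j(D,f)$ are closed.
If it is constant on an irreducible locally closed subvariety $U\subset\hat A$,
then the spaces $H^q(Z,\mathcal E\otimes\alpha)$ are the fibers of a vector
bundle on $U$, namely the $q$-th direct image of $\mathcal E$ twisted by the
Poincar\'e bundle \cite[III.12.8, III.12.9]{Har}.
The same holds with $\alpha^{-1}$ in place of $\alpha$.
Restriction maps, cup products and maps induced by sheaf homomorphisms are
defined on the direct images, so they give morphisms of these vector bundles.
\end{say}

\begin{say}[Holomorphic forms]\label{say_hodge}
Each $\alpha\in\hat A$ has a flat Hermitian metric on $A$, which identifies its
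complex conjugate with $\alpha^{-1}$.
Let $Z$ be a smooth projective variety of dimension $d$ mapping to $A$,
with a K\"ahler form $\kappa$, and let $0\leq q\leq d$.
The K\"ahler identities hold with flat unitary coefficients, so conjugation
exchanges harmonic $(q,0)$-forms and harmonic $(0,q)$-forms
(see \cite[Chapters VI, VII]{Dem}).
That is, the conjugate $\bar v$ of a holomorphic $\alpha$-valued $q$-form $v$
is $\bar\partial$-closed, and
\begin{equation}\label{eq_conj}
H^0(Z,\Omega^q_Z\otimes\alpha)\longrightarrow H^q(Z,\alpha^{-1}),
\qquad v\mapsto[\bar v]
\end{equation}
is an antilinear bijection.
Cup product gives a $\mathbb C$-bilinear pairing between these two spaces:
$$Q(v,w)=(\sqrt{-1})^{q^2}\int_Z v\wedge w\wedge\kappa^{d-q}.$$
The formula $\langle v,v'\rangle=Q(v,[\bar v'])$ defines a Hermitian inner
product, because in unitary frames the integrand is a positive constant times
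$\sum_I v_I\bar v'_I$ times the volume form.
In particular, $Q$ is perfect.
\end{say}

\begin{say}[Pull-back and trace]\label{say_trace}
Let $\pi:Y\to X$ be a generically finite surjective morphism of smooth projective
varieties.
Pull-back of forms gives an inclusion $\pi^*\omega_X\subset\omega_Y$.
If $\Sigma$ and $B=(\pi^*\Sigma)_{\red}$ are reduced simple normal crossing
divisors, then $\pi^*(\omega_X(\Sigma))\subset\omega_Y(B)$,
since logarithmic forms pull back to logarithmic forms.
Summation over the sheets of $\pi$ gives the trace
$\Tr:\pi_*\omega_Y\to\omega_X$, and $\Tr\circ\pi^*$ is multiplication by
$\deg\pi$.
It is the degree zero part of the trace morphism $R\pi_*\omega_Y\to\omega_X$ of
duality theory \cite{RD}.
\end{say}

\section{Cohomology support loci of log pluricanonical bundles}\label{sec3}

We begin by restating Theorem \ref{thm_Sim} in terms of $T_\eta$.

\begin{lem}\label{lem_Sim}
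Let $g:Z\to A$ be a morphism from a smooth projective variety, and let
$\eta\in\hat A$.
For every $q$, the function $\alpha\mapsto h^q(Z,\alpha^{-1})$ is constant on
a Zariski open neighborhood of $\eta$ in $T_\eta$.
\end{lem}

\begin{proof}
By Serre duality, this function is
$h(\alpha)=h^i(Z,\omega_Z\otimes\alpha)$, where $i=\dim Z-q$.
By semicontinuity it suffices to show that $h\geq h(\eta)$ on $T_\eta$,
and we may assume $h(\eta)\geq1$.
Theorem \ref{thm_Sim} gives a torsion translate $g^*\eta+P\subset\Pic^0(Z)$
on which $h^i(Z,\omega_Z\otimes\,\cdot\,)\geq h(\eta)$.
The abelian subvariety $P$ contains a positive multiple of $g^*\eta$.
Hence $g^*P_\eta\subset P$ by \ref{say_tors}, and $g^*T_\eta\subset g^*\eta+P$.
\end{proof}

Next, we add a reduced boundary.

\begin{prop}\label{prop_snc}
Let $Y$ be a smooth projective variety mapping to $A$, let $B$ be a reduced
simple normal crossing divisor on $Y$, and let $\eta\in\hat A$.
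Then $\eta$ has a Zariski open neighborhood $U$ in $T_\eta$ on which all the
functions $\alpha\mapsto h^i(Y,\omega_Y(B)\otimes\alpha)$ are constant.
\end{prop}

\begin{proof}
Put $n=\dim Y$ and $Y_0=Y$.
Order the components of $B$, and for $p\geq1$ let $Y_p$ be the disjoint union of
their $p$-fold intersections.
Set
$$V^{p,q}_\alpha=H^0(Y_p,\Omega^q_{Y_p}\otimes\alpha),\qquad
W^{p,q}_\alpha=H^q(Y_p,\alpha^{-1}).$$
We write $\delta$ for the alternating sum of the restrictions from $Y_p$ to
$Y_{p+1}$, on forms as well as on cohomology.
It commutes with conjugation, since the metric on $\alpha$ comes from $A$.

\setcounter{step}{0}
\begin{step}
We claim that, for every $\alpha\in\hat A$,
\begin{equation}\label{eq_strata}
h^i(Y,\omega_Y(B)\otimes\alpha)
=\sum_{p+q=n-i}\dim H^p(V^{\bullet,q}_\alpha,\delta).
\end{equation}
Tensor the Mayer--Vietoris resolution
$$0\to\mathcal O_Y(-B)\to\mathcal O_{Y_0}\xrightarrow{\delta}
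\mathcal O_{Y_1}\xrightarrow{\delta}\mathcal O_{Y_2}\to\cdots$$
with $\alpha^{-1}$ and take Dolbeault resolutions.
We see that $H^\bullet(Y,\mathcal O_Y(-B)\otimes\alpha^{-1})$ is the total
cohomology of the double complex of smooth $\alpha^{-1}$-valued $(0,q)$-forms on
$Y_p$, with differentials $\delta$ and $\bar\partial$.
The conjugates of the elements of the spaces $V^{p,q}_\alpha$ form a double
subcomplex on which $\bar\partial=0$.
By \eqref{eq_conj}, its inclusion is an isomorphism on
$\bar\partial$-cohomology, and hence on total cohomology.
Now \eqref{eq_strata} follows from Serre duality.
\end{step}

\begin{step}
Apply Lemma \ref{lem_Sim} to the finitely many components of the $Y_p$.
We get a Zariski open neighborhood $U$ of $\eta$ in $T_\eta$ on which all the
numbers $\dim V^{p,q}_\alpha=\dim W^{p,q}_\alpha$ are constant.
By \eqref{eq_strata}, it remains to prove that
$\delta:V^{p,q}_\alpha\to V^{p+1,q}_\alpha$ has constant rank on $U$.

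Fix a K\"ahler form on $Y$ and restrict it to the $Y_p$.
By \ref{say_bc}, our spaces form holomorphic vector bundles $V^{p,q}$ and
$W^{p,q}$ on $U$, and the maps $\delta$ and the perfect pairings
$Q:V^{p,q}\otimes W^{p,q}\to\mathcal O_U$ are holomorphic.
Let $\delta^*:V^{p+1,q}\to V^{p,q}$ be the transpose of
$\delta:W^{p,q}\to W^{p+1,q}$ with respect to $Q$.
It is holomorphic by construction.
On each fiber it is also the Hermitian adjoint of
$\delta:V^{p,q}_\alpha\to V^{p+1,q}_\alpha$, because
$$\langle\delta^*u,v\rangle=Q(\delta^*u,[\bar v])
=Q(u,\delta[\bar v])=Q(u,[\overline{\delta v}])=\langle u,\delta v\rangle.$$
So $\delta^*\delta$ is a holomorphic endomorphism of $V^{p,q}$ which is
self-adjoint on each fiber.
The coefficients of its characteristic polynomial are real-valued holomorphic
functions on the connected manifold $U$, and are therefore constant.
The rank of $\delta$ is the number of nonzero eigenvalues of $\delta^*\delta$,
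counted with multiplicity, so it is constant too.
\qedhere
\end{step}
\end{proof}

The following lemma lets us apply Proposition \ref{prop_snc} to divisors with
other coefficients.

\begin{lem}\label{lem_trace}
On a smooth projective variety $X$, let $\Gamma$ be an effective
$\mathbb Q$-divisor with simple normal crossing support, and let $L$ and $F\geq0$
be Cartier divisors.
Assume that $L\sim_{\mathbb Q}K_X+\Gamma$ and that all coefficients of $\Gamma-F$
are at most $1$.
Then there are a generically finite surjective morphism $\pi:Y\to X$ from
a smooth projective variety, a reduced simple normal crossing divisor $B$ on $Y$,
and homomorphisms
$$\mathcal O_X(L-F)\longrightarrow\pi_*\omega_Y(B)
\xrightarrow{\ \tau\ }\mathcal O_X(L)$$
whose composite is the natural inclusion.
\end{lem}

\begin{proof}
Put $C=L-K_X$ and $\Sigma=\Gamma_{\red}$.
Write $N(\Gamma-C)=\divisor(\varphi)$ with $N\geq1$ and
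$\varphi\in\mathbb C(X)^*$, and choose an $N$-th root $\psi$ of $\varphi$ in
an algebraic closure of $\mathbb C(X)$.
Let $\pi:Y\to X$ be a projective resolution of the normalization of $X$ in
$\mathbb C(X)(\psi)$ such that $B=(\pi^*\Sigma)_{\red}$ has simple normal
crossings.
Then $\pi^*\Gamma=\pi^*C+\divisor(\psi)$ is an effective \textit{integral}
divisor with support $B$, so $B\leq\pi^*\Gamma$.
We also have $\Gamma-F\leq\Sigma$ by assumption.
Hence \ref{say_trace} gives inclusions of sheaves of rational forms
$$(\pi^*\omega_X)(\pi^*\Gamma-\pi^*F)\subset\pi^*(\omega_X(\Sigma))
\subset\omega_Y(B)\subset\omega_Y(\pi^*\Gamma).$$
Identify $\mathcal O_Y(\pi^*\Gamma)$ with $\pi^*\mathcal O_X(C)$ by means of
$\psi$.
By adjunction and the projection formula, we obtain
$$\omega_X(C-F)\longrightarrow\pi_*\omega_Y(B)\longrightarrow
\pi_*\omega_Y\otimes\mathcal O_X(C)\xrightarrow{\ \Tr\ }\omega_X(C).$$
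The composite is $\deg\pi$ times the natural inclusion, and it remains to divide
the last map by $\deg\pi$.
\end{proof}

We can now prove Shibata's theorem.

\begin{thm}[= Theorem {\ref{thm_intro}}]\label{thm_main}
Let $(X,\Delta)$ be a projective log canonical pair, where $\Delta$ is a
boundary $\mathbb Q$-divisor, and let $f:X\to A$ be a morphism to an abelian
variety.
If $D$ is a Cartier divisor with $D\sim_{\mathbb Q}m(K_X+\Delta)$ for an integer
$m\geq1$, then $S^0_j(D,f)$ is a finite union of torsion translates for every
$j\geq1$.
\end{thm}

\begin{proof}
Let $\xi\in S^0_j(D,f)$, and choose $\eta\in\hat A$ with $m\eta=\xi$.
By \ref{say_tors}, it is enough to prove that
\begin{equation}\label{eq_goal}
T_\eta+(m-1)\eta\subset S^0_j(D,f).
\end{equation}

\setcounter{step}{0}
\begin{step}
Let $\mu:X'\to X$ be a log resolution of both $(X,\Delta)$ and the linear system
$|D+\xi|$.
Since the pair is log canonical, we can write
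$K_{X'}+\Delta'=\mu^*(K_X+\Delta)+E$, where $\Delta'$ is a boundary and $E$ is
effective, integral and $\mu$-exceptional.
The divisor $D'=\mu^*D+mE$ satisfies $D'\sim_{\mathbb Q}m(K_{X'}+\Delta')$ and
$\mu_*\mathcal O_{X'}(D')=\mathcal O_X(D)$, so
$S^0_j(D',f\circ\mu)=S^0_j(D,f)$.

We may therefore assume that $X$ is smooth and that $|D+\xi|=|M|+F$,
where $|M|$ is free and $F$ is the fixed part.
By Bertini's theorem, we may further assume that $M$ is reduced (possibly zero),
that it has no component in common with $\Delta$, and that $\Delta+M+F$ has
simple normal crossing support.
\end{step}

\begin{step}
Put
$$L=D+(m-1)\eta,\qquad \Gamma=\Delta+\frac{m-1}{m}(M+F).$$
Since $M+F\sim_{\mathbb Q}m(K_X+\Delta+\eta)$, we have
$L\sim_{\mathbb Q}K_X+\Gamma$.
Moreover, $\Gamma-F\leq\Delta+M$ has coefficients at most $1$.
So Lemma \ref{lem_trace} provides $(Y,B)$ and maps
$$\tau_\alpha:H^0(Y,\omega_Y(B)\otimes\alpha)\longrightarrow
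H^0(X,\mathcal O_X(L)\otimes\alpha)\qquad(\alpha\in\hat A)$$
whose images contain $H^0(X,\mathcal O_X(L-F)\otimes\alpha)$.
As $F$ is the fixed part of $|L+\eta|=|D+\xi|$, the map $\tau_\eta$ is
surjective.
\end{step}

\begin{step}
Since $h^0(X,\mathcal O_X(L)\otimes\eta)\geq j$, we can choose points
$x_1,\dots,x_j\in X$ imposing independent conditions on the sections of
$\mathcal O_X(L)\otimes\eta$.
Let $U\subset T_\eta$ be the neighborhood of $\eta$ given by
Proposition \ref{prop_snc} for $(Y,B)$.
By \ref{say_bc}, the maps $\tau_\alpha$ followed by evaluation,
$$H^0(Y,\omega_Y(B)\otimes\alpha)\longrightarrow
\bigoplus_{k=1}^j(\mathcal O_X(L)\otimes\alpha)|_{x_k},$$
form a morphism of vector bundles on $U$.
It is surjective at $\eta$ by Step 2, hence on a dense open subset of $T_\eta$.
For $\alpha$ in this subset we have $h^0(X,\mathcal O_X(L)\otimes\alpha)\geq j$,
that is, $\alpha+(m-1)\eta\in S^0_j(D,f)$.
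Since $S^0_j(D,f)$ is closed, \eqref{eq_goal} follows.
\qedhere
\end{step}
\end{proof}

Finally, the case $F=0$ of Lemma \ref{lem_trace} recovers the companion result
for higher cohomology, which was not needed above.

\begin{thm}[{\cite[Theorem 1.2]{Shi}}]\label{thm_higher}
In Theorem \ref{thm_main}, suppose that $m=1$, that $X$ is smooth and that
$\Delta$ has simple normal crossing support.
Then $S^i_j(D,f)$ is a finite union of torsion translates for all $i\geq0$ and
$j\geq1$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem_trace} with $L=D$, $\Gamma=\Delta$ and $F=0$.
By \ref{say_trace}, the map $\tau$ constructed there extends to a morphism
$R\pi_*\omega_Y(B)\to\mathcal O_X(D)$.
Hence $R\pi_*\omega_Y(B)\cong\mathcal O_X(D)\oplus\mathcal G$ for a bounded
complex $\mathcal G$ of coherent sheaves, and
$$h^i(Y,\omega_Y(B)\otimes\alpha)=h^i(X,\mathcal O_X(D)\otimes\alpha)
+\dim\mathbb H^i(X,\mathcal G\otimes\alpha).$$
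Both terms on the right are upper semicontinuous in $\alpha$, since locally on
$\hat A$ each is computed by a finite complex of vector bundles.
Let $\eta\in S^i_j(D,f)$.
By Proposition \ref{prop_snc}, the sum is constant near $\eta$ on $T_\eta$,
so each term is constant there.
Thus the closed set $S^i_j(D,f)$ contains $T_\eta$, and we conclude by
\ref{say_tors}.
\end{proof}

\begin{thebibliography}{ChHa}

\bibitem[Bud]{Bud}
N.~Budur,
\textit{Unitary local systems, multiplier ideals, and polynomial periodicity of
Hodge numbers},
Adv. Math. \textbf{221} (2009), 217--250.

\bibitem[CKP]{CKP}
F.~Campana, V.~Koziarz and M.~P\u aun,
\textit{Numerical character of the effectivity of adjoint line bundles},
Ann. Inst. Fourier \textbf{62} (2012), 107--119; arXiv:1004.0584.

\bibitem[ChHa]{ChHa}
J.~A.~Chen and C.~D.~Hacon,
\textit{On the irregularity of the image of the Iitaka fibration},
Comm. Algebra \textbf{32} (2004), 203--215.

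\bibitem[Dem]{Dem}
J.-P.~Demailly,
\textit{Complex analytic and differential geometry}, online book, 2012.

\bibitem[EsVi]{EsVi}
H.~Esnault and E.~Viehweg,
\textit{Lectures on vanishing theorems},
DMV Seminar \textbf{20}, Birkh\"auser, 1992.

\bibitem[Fri]{Fri}
R.~Friedman,
\textit{Global smoothings of varieties with normal crossings},
Ann. of Math. (2) \textbf{118} (1983), 75--114.

\bibitem[Har1]{RD}
R.~Hartshorne,
\textit{Residues and duality},
Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[Har2]{Har}
R.~Hartshorne,
\textit{Algebraic geometry},
Graduate Texts in Math. \textbf{52}, Springer, 1977.

\bibitem[HuLi]{HuLi}
Z.~Hu and K.~Liu,
\textit{Invariance of log pluricanonical jump loci in families of compact
K\"ahler manifolds}, arXiv:2612.02420.

\bibitem[Kaw]{Kaw}
Y.~Kawamata,
\textit{On the abundance theorem in the case $\nu=0$}, arXiv:1002.2682.

\bibitem[PPS]{PPS}
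G.~Pareschi, M.~Popa and C.~Schnell,
\textit{Hodge modules on complex tori and generic vanishing for compact K\"ahler
manifolds},
Geom. Topol. \textbf{21} (2017), 2419--2460.

\bibitem[Shi]{Shi}
T.~Shibata,
\textit{On generic vanishing for pluricanonical bundles},
Michigan Math. J. \textbf{65} (2016), 873--888; arXiv:1507.03294.

\bibitem[Sim]{Sim}
C.~Simpson,
\textit{Subspaces of moduli spaces of rank one local systems},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 361--401.

\bibitem[Tim]{Tim}
K.~Timmerscheidt,
\textit{Mixed Hodge theory for unitary local systems},
J. Reine Angew. Math. \textbf{379} (1987), 152--171.

\end{thebibliography}

\end{document}
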